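\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\EE}{\mathcal E}
\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\begin{document}
\title[Canonical K\"ahler and projective models]{Canonical K\"ahler and Projective Models}
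\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every compact complex manifold in Fujiki's class $\mathcal C$ has a
canonical K\"ahler model, obtained by blowups in smooth centers, to which
its whole automorphism group lifts. This answers a question of Meng,
Perroni and Zhang, whose Moishezon case was settled by Bakhtary. We also
remove all hypotheses on singularities from Bakhtary's marked canonical
Chow lemma. Given a separated algebraic space of finite type over a field
and a dense quasi-projective open, one canonical blowup away from that
open is quasi-projective. For proper varieties there is a version that
commutes with every field extension and lifts the automorphism group
scheme. Both constructions come from one selection theorem for coherent
ideals. A double plane shows that, when no open is marked, generic
reducedness cannot be dropped in characteristic zero.
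\end{abstract}

\maketitle

\section{Introduction}

A manifold in Fujiki's class $\mathcal C$ has a K\"ahler modification,
and a proper variety has a projective one. Neither is unique, and an
automorphism need not lift to a given modification. Bakhtary \cite{Bak}
recently removed the choices for normal integral algebraic spaces. We
remove them for manifolds in class $\mathcal C$, and for algebraic spaces
with arbitrary singularities.

Let $X$ be a compact connected complex manifold in class $\mathcal C$.
Call a Zariski open $W\subset X$ a \emph{K\"ahler open} if some
bimeromorphic holomorphic map from a compact K\"ahler manifold to $X$ is
an isomorphism over $W$.

\begin{theorem}[K\"ahler models]\label{thm:kahler}
Let $X$ be a compact connected complex manifold in class $\mathcal C$.
\begin{enumerate}
\item There are finitely many maximal K\"ahler opens. Their intersection
$U(X)$ is a dense Zariski open.
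\item There is a coherent ideal $J_X$, natural under biholomorphisms and
with zero set $X\setminus U(X)$, such that every finite tower of blowups
in smooth centers that makes $J_X$ invertible ends in a K\"ahler manifold.
\item There is a tower $X_r\to\cdots\to X_0=X$ of blowups in smooth
centers, natural under biholomorphisms, with $X_r$ K\"ahler. It is an
isomorphism over $U(X)$, and it is empty if $X$ is K\"ahler.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:aut}
Every reduced compact complex space $X$ in class $\mathcal C$ has a
modification by a compact K\"ahler manifold to which the action of
$\Aut(X)$ lifts holomorphically.
\end{corollary}

In the algebraic theorem, both the space and the preserved open may be
non-normal, reducible or nonreduced. A semilinear isomorphism is an
isomorphism lying over an isomorphism of ground fields.

\begin{theorem}[Marked projective models]\label{thm:marked}
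Let $X$ be a separated algebraic space of finite type over a field $k$,
and let $V\subset X$ be a dense quasi-projective open. There is a coherent
ideal $J_{X,V}$ with the following properties.
\begin{enumerate}
\item It is unit on $V$, and its blowup is a quasi-projective scheme.
\item It is the unit ideal if $X$ is quasi-projective.
\item It is natural under semilinear isomorphisms of pairs $(X,V)$.
\item It commutes with separable extensions of $k$, algebraic or not.
\end{enumerate}
\end{theorem}

\begin{theorem}[Unmarked projective models]\label{thm:unmarked}
Let $X$ be a separated algebraic space of finite type over a field $k$.
If $k$ has characteristic zero, assume that $X$ is generically reduced.
There is a coherent ideal $J_X$, unit on a dense open, with
quasi-projective blowup and with properties \textup{(2)--(4)} above.
If $X$ is proper, then $J_X$ commutes with every extension of $k$, and the
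action of the group scheme $\mathbf{Aut}_{X/k}$ lifts to the projective
scheme $\Bl_{J_X}X$.
\end{theorem}

Example~\ref{ex:double} shows that the hypothesis in characteristic zero
cannot be omitted. We do not treat general noetherian bases. For singular
complex spaces we first resolve, so Corollary~\ref{cor:aut} preserves no
singular points. None of the constructions is effective.

\subsection{Earlier work}

Meng, Perroni and Zhang \cite[Question~1.4]{MPZ} asked whether $\Aut(X)$
lifts to a projective model when $X$ is a Moishezon manifold, and to a
K\"ahler model when $X$ is in class $\mathcal C$. Jia and Meng
\cite[Theorem~1.1]{JM} lifted the stabilizer of a big $(1,1)$-class.
Bakhtary \cite[Corollary~7.2]{Bak} answered the Moishezon question and
left the other open. The class $\mathcal C$ conclusion had been stated by
Kim, but that proof uses a false equivariant flattening statement; see
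\cite[Remark~7.3]{Bak} for the reference and a counterexample to that step.
Corollary~\ref{cor:aut} answers the question in full.

Rydh \cite[\S3.3]{Rydh} asked how far Chow's lemma can be made functorial.
After treating smooth varieties of dimension at most four \cite{Bak4},
Bakhtary constructed towers natural under isomorphisms for normal integral
spaces \cite[Theorems~1.1, 1.2 and~5.2]{Bak}. They preserve the
\emph{core}, the intersection of the maximal quasi-projective opens.
Those theorems make no assertion about field extensions or group schemes.
For equivariant models under a given algebraic group, see \cite{RY,Brion}.

Taking the core for $V$ in Theorem~\ref{thm:marked} and normalizing
recovers \cite[Theorem~1.1]{Bak}. For smooth $X$ in characteristic zero,
one functorial principalization of $J_{X,V}$, descended to algebraic spaces
as in \cite[\S7.3]{Bak}, recovers \cite[Theorem~1.2]{Bak}. Replacing a
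tower by a single blowup is formal. The substance of
Theorem~\ref{thm:marked} is that $V$ is arbitrary. The proof in \cite{Bak}
rests on the finiteness of maximal quasi-projective opens, due to
W{\l}odarczyk \cite{Wlo} and Benoist \cite{Ben}, and this finiteness fails
for non-normal varieties.

\subsection{The method}

We keep the strategy of \cite{Bak}. Among the ideals that improve the model
at the generic points of a bad set, take the maximal ones, prove that they
are finite in number by summing an infinite family, and multiply. Sums of
ideals and their residual ideals already appear in \cite{JM}. The
finiteness proof in \cite{Bak} uses Hilbert schemes over the function fields
of the bad set, which have no evident analytic substitute. We keep all
ideals on $X$ itself, between $I^m\II_B^b$ and $I^m$. Such an interval has
finite generic length along $B$, and the pigeonhole principle then replaces
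the Hilbert schemes. The result, Theorem~\ref{thm:selection}, applies to any
class of ideals satisfying one finiteness condition.

Section~\ref{sec:kahler} checks this condition for the singularity ideals
of K\"ahler currents. Section~\ref{sec:balanced} proves the required
finiteness for a weak form of quasi-projectivity, in which a polarization of
the normalization descends only as a metric. Section~\ref{sec:algebraic}
turns the weak form into the usual one by explicit blowups.
Section~\ref{sec:fields} treats change of field.

\subsection{Conventions}

Open and closed sets refer to the Zariski topology, also for complex
spaces. Algebraic spaces are separated and of finite type over the ground
field, apart from the base changes and parameter spaces in
Section~\ref{sec:fields}. Ideals that we blow up are coherent and unit on a
dense open, so blowups are surjective. We write $I\OO_Y$ for the extension
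of $I$ to $Y$, and $\II_B$ for the reduced ideal of a closed set $B$. A
blowup is \emph{$O$-admissible} if its ideal is unit on the open $O$. The
normalization of $Z_{\mathrm{red}}$ is $Z^\nu$.

\section{Maximal opens and finite selection}\label{sec:selection}

\subsection{A finiteness criterion}

The following lemma abstracts the combinatorial step in W{\l}odarczyk's
proof of \cite[Theorem~A]{Wlo}.

\begin{lemma}\label{lem:opens}
Let $\FF$ be a family of opens in a noetherian topological space $T$ of
finite dimension. Suppose there is an integer $N\geq2$ such that, for any
$O_1,\ldots,O_N\in\FF$, some member of $\FF$ contains every point missed by
at most one $O_i$. Then $\FF$ has finitely many maximal members.
\end{lemma}

\begin{proof}
Otherwise fix a nonprincipal ultrafilter on the set of maximal members.
Call an irreducible closed set \emph{visible} if almost all maximal members,
in the sense of the ultrafilter, meet it. We prove by descending induction
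on $d\geq0$ that, for every finite collection $\Phi$ of visible sets, some
member of $\FF$ meets all sets in $\Phi$ and all visible sets of dimension
at least $d$. For $d>\dim T$ this follows from the finite intersection
property.

Assume the assertion for $d+1$, and let $O_1$ be a member given by it for
$\Phi$. An irreducible closed set containing a visible set is visible. Hence
the visible sets of dimension $d$ missed by $O_1$ are irreducible components
of $T\setminus O_1$, and there are finitely many. Add them to $\Phi$, choose
$O_2$ for the enlarged collection, and continue up to $O_N$. A set in
$\Phi$, or a visible set of dimension at least $d$, is now missed by at most
one $O_i$. Being irreducible, it has a point missed by at most one $O_i$.
The hypothesis gives the assertion for $d$.

For $d=0$ we obtain $O\in\FF$ such that no component of $T\setminus O$ is
visible. Almost all maximal members are then contained in $O$, hence equal
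to $O$. This is impossible for a nonprincipal ultrafilter.
\end{proof}

We will verify the hypothesis as follows. Let $G$ be an abelian group with
$\dim_{\mathbb Q}G\otimes\mathbb Q=\rho<\infty$, and put $N=\rho+2$. By affine
dependence, any $\gamma_1,\ldots,\gamma_N\in G$ satisfy
\begin{equation}\label{eq:radon}
 \sum_{i\in S_1}\lambda_i\gamma_i=\sum_{i\in S_2}\lambda_i\gamma_i,
 \qquad \sum_{i\in S_1}\lambda_i=\sum_{i\in S_2}\lambda_i,
\end{equation}
for some disjoint nonempty index sets $S_1,S_2$ and positive integers
$\lambda_i$. A point missed by at most one $O_i$ lies in
\begin{equation}\label{eq:union}
 \Bigl(\bigcap_{i\in S_1}O_i\Bigr)\cup\Bigl(\bigcap_{i\in S_2}O_i\Bigr).
\end{equation}

\subsection{Witnesses and boundaries}

For the rest of this section, $X$ is an algebraic space or a compact
complex manifold. In both cases $X$ and its blowups are noetherian
topological spaces, and ascending chains of coherent ideals stabilize; see
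\cite[Chapter~II, (3.22)]{DemBook} for the analytic case. In particular,
every sum of coherent ideals equals a finite subsum. Fix a nonempty set
$\KK$ of coherent ideals on $X$, each unit on some dense open.

\begin{definition}
A \emph{witness} for an ideal $I$ is a pair $(J,m)$ with $J\in\KK$,
$m\geq1$ and $J\subset I^m$. Its \emph{generating locus} is the largest open
of $\Bl_IX$ on which $J$ and $I^m$ generate the same ideal. Its
\emph{boundary} is the image in $X$ of the complement of that open.
A boundary of $I$ is the boundary of some witness for $I$.
\end{definition}

A boundary is closed and lies in the zero set of $J$. The universal
property of the blowup gives the following test.
\begin{equation}\label{eq:test}
\parbox{0.85\linewidth}{If $Y\to X$ is a morphism, $I\OO_Y$ is invertible
near $y$, and $y$ does not lie over the boundary of $(J,m)$, then
$J\OO_Y=I^m\OO_Y$ near $y$.}
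\end{equation}
Our only assumption on $\KK$ is:
\begin{equation}\tag{F}\label{eq:F}
\parbox{0.85\linewidth}{For each ideal $I$, the family of generating loci
of its witnesses has finitely many maximal members.}
\end{equation}
It implies that each ideal has finitely many minimal boundaries.

Fix an ideal $I$ and a nonempty boundary $B$ of $I$. Call a closed subset of
$B$ \emph{thin} if it contains no irreducible component of $B$. For
$m,b\geq1$, call an ideal $H$ \emph{$(m,b)$-enveloping} if it has a thin
boundary and
\begin{equation}\label{eq:interval}
 I^m\II_B^b\subset H\subset I^m.
\end{equation}

\begin{lemma}\label{lem:exist}
For some $m,b$ there is an $(m,b)$-enveloping ideal.
\end{lemma}

\begin{proof}
Let $(J,m)$ be a witness for $I$ with boundary $B$. On $\Bl_IX$ write
$J\OO=\mathfrak r\cdot I^m\OO$. The zero set of $\mathfrak r$ lies over $B$, so
$\II_B^b\OO\subset\mathfrak r$ for some $b$. Put $H=J+I^m\II_B^b$. Then $J$ and
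$H$ have the same extension to $\Bl_IX$, and hence to $\Bl_{IH}X$. This last
space surjects onto $\Bl_HX$, so the ideal $(J\OO)(H\OO)^{-1}$ on $\Bl_HX$ has
no zeros. Thus $(J,1)$ is a witness for $H$ with empty boundary.
\end{proof}

\begin{proposition}\label{prop:finite}
Assume \eqref{eq:F}. For fixed $m,b$, there are finitely many maximal
$(m,b)$-enveloping ideals.
\end{proposition}

\begin{proof}
Put $F_j=I^m\II_B^j$. For $H$ satisfying \eqref{eq:interval}, the quotients
$(H\cap F_j)/(H\cap F_{j+1})$, $0\leq j<b$, are coherent sheaves on the
reduced space $B$. Let $r(H)$ be the sum of their generic ranks on all
irreducible components of $B$. If $H'\subset H$ both satisfy
\eqref{eq:interval}, each quotient for $H'$ injects into the one for $H$.
Hence $r(H')\leq r(H)$, and equality forces $H/H'$ to have thin support.

Suppose there are infinitely many maximal enveloping ideals. Among all
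infinite sets $\{H_a\}_{a\in A}$ of them, choose one for which the sum
$H=\sum_{a\in A}H_a$ has least $r(H)$. For each $a$ choose a witness
$(J_a,m_a)$ for $H_a$ with thin boundary $B_a$. It is also a witness for
$H$; let $O_a\subset\Bl_HX$ be its generating locus as such. By
\eqref{eq:F}, some witness for $H$ has a generating locus $O$ containing
$O_a$ for all $a$ in an infinite subset $A'\subset A$.

Write $H'=\sum_{a\in A'}H_a=H_{a_1}+\cdots+H_{a_s}$ with $a_i\in A'$. The
choice of $A$ gives $r(H')=r(H)$. Therefore
\[
 B'=\operatorname{Supp}(H/H')\cup B_{a_1}\cup\cdots\cup B_{a_s}
\]
is thin. Let $y\in\Bl_HX$ be a point not lying over $B'$. Near $y$, the
invertible ideal $H\OO$ is the sum of the $H_{a_i}\OO$, so it equals one of
them. By \eqref{eq:test}, $y$ lies in the corresponding $O_{a_i}$, and hence
in $O$. Thus $H$ has a boundary contained in $B'$ and is enveloping.
Maximality gives $H_a=H$ for all $a\in A$, a contradiction.
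\end{proof}

\subsection{The selection theorem}

\begin{theorem}\label{thm:selection}
Assume \eqref{eq:F}. There is a nonempty finite set $\mathcal S$ of ideals,
natural under isomorphisms of $(X,\KK)$, each of which has a witness with
empty boundary. More precisely, $\mathcal S$ is a union of nonempty sets
$\mathcal S_B$, indexed by the minimal zero sets $B$ of members of $\KK$, and
the ideals in $\mathcal S_B$ are unit outside $B$.
\end{theorem}

\begin{proof}
We build a forest whose nodes are pairs $(I,B)$, with $B$ a minimal boundary
of $I$. The roots are the pairs with $I=\OO_X$. The boundaries of $\OO_X$ are
exactly the zero sets of members of $\KK$. A node with $B=\varnothing$ is a
leaf.

At any other node, take the lexicographically least $(m,b)$ allowed by
Lemma~\ref{lem:exist}. The children are all pairs $(H,B')$ in which $H$ is a
maximal $(m,b)$-enveloping ideal and $B'$ is a minimal boundary of $H$ that
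is thin in $B$. Children exist by noetherianness. They are finite in number
by Proposition~\ref{prop:finite} and \eqref{eq:F}.

Each child satisfies $\dim B'<\dim B$, where $\dim\varnothing=-1$, so the
forest is finite. Also $B'\subset B$, and $H=I$ outside $B$. Let
$\mathcal S_B$ consist of the ideals at the leaves below the root
$(\OO_X,B)$. No choice was made, so the construction is natural.
\end{proof}

\section{The K\"ahler construction}\label{sec:kahler}

Let $X$ be a compact connected complex manifold in class $\mathcal C$, with
a Hermitian form $\omega$. A K\"ahler current is a closed real $(1,1)$-current
bounded below by $\epsilon\omega$ for some $\epsilon>0$. The notation
$\varphi=\log|I|+O(1)$ means that $\varphi-\log\sum|f_j|$ is locally bounded,
where the $f_j$ are local generators of $I$. We use three standard results
on compact complex manifolds.

\begin{enumerate}
\item[(K1)] Given a K\"ahler current, there are a nonzero coherent ideal
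$I$, a number $c>0$, and a K\"ahler current in the same class with potential
$c\log|I|+O(1)$. The new current is smooth off the zero set of $I$, and its
Lelong numbers do not exceed those of the given one
\cite{Dem92}, \cite[Theorem~3.2]{DP}.
\item[(K2)] If $\sigma\colon Y\to X$ is a composite of blowups in smooth
centers, there is a smooth closed real $(1,1)$-form $u$ with
$\sigma^*\omega+u>0$ \cite[proof of Lemma~3.5]{DP}.
\item[(K3)] A nonzero coherent ideal becomes invertible on a finite tower of
blowups in smooth centers lying over its zero set, and the tower can be
chosen naturally under biholomorphisms \cite[Theorem~1.10]{BM},
\cite{WloAn}. We fix one such procedure.
\end{enumerate}

\subsection{K\"ahler ideals}

For a nonzero ideal $I$, let $C(I)$ be the set of classes $[\theta]$ in the
finite-dimensional Bott--Chern space $H^{1,1}_{BC}(X,\mathbb R)$ that contain
a K\"ahler current $\theta+dd^c\varphi$ with $\theta$ smooth and
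$\varphi=\log|I|+O(1)$. Call $I$ a \emph{K\"ahler ideal} if
$C(I)\neq\varnothing$. Let $\KK$ be the set of K\"ahler ideals.

Adding a small closed form to a K\"ahler current leaves it K\"ahler, so $C(I)$
is open. Moreover,
\begin{equation}\label{eq:cones}
 C(I^m)=mC(I),\qquad C(I)+C(J)\subset C(IJ),\qquad
 C(I)\cap C(J)\subset C(I+J).
\end{equation}
The first two relations come from scaling and adding currents. For the
third, use the same representative $\theta$ for both currents and take the
maximum of the two potentials.

\begin{lemma}\label{lem:kahler-model}
Let $I$ be a K\"ahler ideal, and let $\sigma\colon Y\to X$ be a composite of
blowups in smooth centers with $I\OO_Y$ invertible. Then $Y$ is K\"ahler.
\end{lemma}

\begin{proof}
This is the argument of \cite[Theorem~3.4]{DP}. Let
$\Theta\geq\epsilon\omega$ have potential $\log|I|+O(1)$, and write
$I\OO_Y=\OO_Y(-D)$. Normalize $dd^c$ so that $dd^c\log|f|$ is the divisor of
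$f$. Then $R=\sigma^*\Theta-[D]$ has locally bounded potentials and satisfies
$R\geq\epsilon\sigma^*\omega$. With $u$ as in (K2), $R+\epsilon u$ is a K\"ahler
current whose Lelong numbers vanish. Applying (K1) on $Y$ gives a K\"ahler
form.
\end{proof}

\begin{lemma}\label{lem:kahler-open}
An open $W\subset X$ is a K\"ahler open if and only if some K\"ahler ideal is
unit on $W$. In particular, $\KK$ is nonempty.
\end{lemma}

\begin{proof}
If $W$ is a K\"ahler open, the pushforward of a K\"ahler form is a K\"ahler
current that is smooth on $W$. The ideal $I$ given by (K1) is unit on $W$,
and dividing the new current by $c$ shows that $I$ is K\"ahler. The converse
follows from (K3) and Lemma~\ref{lem:kahler-model}.
\end{proof}

\begin{proposition}\label{prop:kahler-F}
The set of K\"ahler ideals satisfies \eqref{eq:F}.
\end{proposition}

\begin{proof}
Let $N=\dim H^{1,1}_{BC}(X,\mathbb R)+2$. Take witnesses $(J_i,m_i)$,
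$1\leq i\leq N$, for an ideal $I$, with generating loci $O_i$. Replacing
$(J_i,m_i)$ by $(J_i^r,rm_i)$ does not change $O_i$, so assume that all $m_i$
equal $m$. Since $C(J_i)$ is open, it contains a class $\gamma_i$ with rational
coordinates in a fixed basis. Choose a relation \eqref{eq:radon}, let
$\lambda$ be the common sum of the coefficients, and put
\[
 J=\prod_{i\in S_1}J_i^{\lambda_i}+\prod_{i\in S_2}J_i^{\lambda_i}
 \subset I^{m\lambda}.
\]
By \eqref{eq:cones}, the class $\sum_{i\in S_1}\lambda_i\gamma_i$ belongs to
$C(J)$. Thus $(J,m\lambda)$ is a witness for $I$. Its generating locus
contains \eqref{eq:union}. Apply Lemma~\ref{lem:opens} to $\Bl_IX$.
\end{proof}

\subsection{The canonical tower}

\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
By Lemma~\ref{lem:kahler-open}, the maximal K\"ahler opens are the
complements of the minimal zero sets of K\"ahler ideals. Part (1) is therefore
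Proposition~\ref{prop:kahler-F} for $I=\OO_X$.

Apply Theorem~\ref{thm:selection} and put $J_X=\prod_{I\in\mathcal S}I$.
Biholomorphisms transport $\KK$, and hence $J_X$. Each $I\in\mathcal S$ has a
witness $(J,m)$ with empty boundary. Then $\log|J|=m\log|I|+O(1)$ on the
compact space $\Bl_IX$, and so on $X$. Hence $I$ is a K\"ahler ideal, and by
\eqref{eq:cones} so is $J_X$. A member of $\mathcal S_B$ has zero set contained
in $B$, and thus equal to $B$ by minimality. The zero set of $J_X$ is
therefore $X\setminus U(X)$. Lemma~\ref{lem:kahler-model} completes (2), and
applying (K3) to $J_X$ gives (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aut}]
Take the canonical desingularization \cite[Theorem~13.2]{BM}, and apply
Theorem~\ref{thm:kahler} to its connected components. This gives a tower of
blowups in smooth centers that is natural under biholomorphisms. The group
$G=\Aut(X)$ is a complex Lie group acting holomorphically on $X$. Suppose it
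acts holomorphically on a stage $Y$, and let $Z$ be the next center. The
automorphism $(g,y)\mapsto(g,gy)$ of $G\times Y$ preserves the reduced subspace
$G\times Z$. It therefore lifts to the blowup $G\times\Bl_ZY$. Induction along
the tower proves the claim.
\end{proof}

\section{Balanced line bundles}\label{sec:balanced}

In this section and the next, $k$ is algebraically closed and $V$ is a fixed
quasi-projective scheme, with normalization map $\nu\colon V^\nu\to V$.
A \emph{model} is an algebraic space containing $V$ as a dense open.
A \emph{normal model} is a proper normal algebraic space containing $V^\nu$ as
a dense open. Morphisms of models are the identity on these opens. Every
model is open in a proper model \cite[Theorem~1.2.1]{CLO}.

\subsection{Weak projectivity}

Let $K$ be an algebraic closure of $k((z))$, with valuation ring $K^\circ$. On
a normal space $Y$ containing $V^\nu$ as a dense open, a \emph{pair} $(L,M)$
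consists of a line bundle $L$ on $V$, a line bundle $M$ on $Y$, and an
identification $M|_{V^\nu}=\nu^*L$. Isomorphism classes of pairs form a group
$\Gamma(Y)$ under tensor product. If $Y$ is proper, each $y\in V^\nu(K)$
extends to a $K^\circ$-point of $Y$. The pullback of $M$ then defines a
$K^\circ$-lattice in the one-dimensional $K$-space $L_{\nu(y)}$.

\begin{definition}
A pair on a normal model is \emph{balanced} if this lattice depends only on
$\nu(y)\in V(K)$. It is \emph{ample} if $M$ is ample. A proper model $Z$ is
\emph{weakly projective} if $Z^\nu$ has an ample balanced pair. A model is
\emph{weakly quasi-projective} if it is open in a weakly projective model.
\end{definition}

In particular, a weakly quasi-projective open always contains $V$. Balanced
pairs form a subgroup, and pullback along morphisms of normal models does not
change the lattices. A line bundle on a proper model $Z$ gives a balanced
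pair on $Z^\nu$. So $V$ itself is weakly quasi-projective.

\begin{lemma}\label{lem:weak}
Let $T$ be a proper model, $O\supset V$ an open of $T$, and $Y\to T^\nu$ a
morphism of normal models.
\begin{enumerate}
\item Suppose $Y$ has an ample balanced pair. If $T'\to T$ is a
$V$-admissible blowup and $T'^\nu\to T^\nu$ factors through $Y$, then $T'$ is
weakly projective. In particular, $V$-admissible blowups preserve weak
projectivity and weak quasi-projectivity.
\item If $Y$ is projective and $Y\to T^\nu$ is an isomorphism over $O^\nu$,
there is an $O$-admissible blowup $T'\to T$ such that $T'^\nu\to T^\nu$ factors
through $Y$.
\item If $O$ is weakly quasi-projective, some $O$-admissible blowup of $T$ is
weakly projective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The tautological bundle $\OO_{T'}(-E)$ gives a balanced pair on $T'^\nu$
that is ample relative to $Y$. Tensor it with a high power of the given pair.
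For the last sentence take $Y=T^\nu$, first extending the center to a weakly
projective compactification if necessary.

(2) This is a case of the results of \cite[\S5.7]{RG}; here is a direct
proof. Embed $Y$ in $\PP^n\times T$, with projection $p\colon Y\to T$. Since $p$
is finite over $O$, there is a $d$ such that every $p_*\OO_Y(r)$ is locally
generated by $d$ elements on $O$. Choose $r\geq d$ so large that
$\mathcal G=p_*\OO_Y(r)$ is generated by the forms of degree $r$. Let $T'$ be
the blowup of the Fitting ideal $\operatorname{Fit}_d\mathcal G$, which is unit
on $O$.

Locally on $T'$, one minor $\delta$ of a presentation of $\mathcal G$ generates
this ideal. By Cramer's rule, the pullback of $\mathcal G$ modulo its
$\delta$-torsion is locally generated by $d$ elements. The strict transform
$Y'\subset\PP^n\times T'$ has no $\delta$-torsion. So on each fiber of
$Y'\to T'$, the forms of degree $r$ span a space of dimension at most $d$. On
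a fiber of positive dimension they would span at least $r+1$ dimensions.
Hence $Y'\to T'$ is finite, and $T'^\nu=Y'^\nu$ maps to $Y$.

(3) Two proper algebraic spaces containing $O$ as a dense open have a common
$O$-admissible blowup. This follows by applying \cite[Theorem~3.1]{Rydh} to
both projections of the closure of the diagonal, as in
\cite[Lemma~6.2]{Bak}. Use this for $T$ and a weakly projective model
containing $O$, and apply (1).
\end{proof}

\subsection{Finiteness of maximal opens}

We need three facts about a normal variety $Y$ over $k$. They are recalled or
proved in \cite{Ben}, and rest largely on work of Boissi\`ere, Gabber and
Serman. We apply them componentwise to disjoint unions.
\begin{enumerate}
\item[(B1)] If $Y$ is projective, the Weil divisor classes algebraically
equivalent to zero form the group $P$ of $k$-points of an abelian variety, and
$\Cl(Y)/P$ is finitely generated. Pushforward along a birational morphism of
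normal projective varieties identifies their groups $P$.
\item[(B2)] If $Y$ is projective and $U\subset Y$ is a dense open, the classes
in $P$ that are Cartier on $U$ form a closed subgroup $P_U$. On the
normalization of some $U$-admissible blowup of $Y$, every class in the
identity component $P_U^0$ is represented by an algebraically trivial line
bundle \cite[Lemma~6 and its proof]{Ben}.
\item[(B3)] There is a finite partition of $Y$ into irreducible locally closed
strata such that a Weil divisor that is Cartier at one point of a stratum is
Cartier at all of its points \cite[Theorem~8]{Ben}.
\end{enumerate}

The next proof follows the outline of \cite[Proposition~5]{Ben}. The new
points are that balancing imposes only finitely many linear conditions, and
that it survives the gluing of two polarizations.

\begin{proposition}\label{prop:weak-finite}
Every model $T$ has finitely many maximal weakly quasi-projective opens.
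\end{proposition}

\begin{proof}
The maximal such opens of $T$ are among the traces of those of a
compactification. So assume that $T$ is proper.

\emph{Step 1: a common group of pairs.} Apply (B3) to the schematic locus of
$T^\nu$, which contains $O^\nu$ for every weakly quasi-projective open $O$. Let
$\Sigma\subset T$ be the finite set of images of the generic points of the
strata and of the prime divisors in $T^\nu\setminus V^\nu$. It suffices to treat
a family $\FF$ consisting of all weakly quasi-projective opens with a given
intersection with $\Sigma$.

The opens $O^\nu$, $O\in\FF$, have the same points of codimension one and meet
the same strata. A Weil divisor is thus Cartier on one of them exactly when it
is Cartier on all. Consequently $\Gamma=\Gamma(O^\nu)$ and $P^0=P^0_{O^\nu}$ do
not depend on $O\in\FF$. By Lemma~\ref{lem:weak} and (B2), each $O\in\FF$ admits
a weakly projective $O$-admissible blowup of $T$ on whose normalization $Y_O$
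all classes in $P^0$ are algebraically trivial line bundles.

\emph{Step 2: a finitely generated quotient.} Let
$\Delta_O\subset\Gamma(Y_O)$ consist of the pairs $(L,M)$ with $M\in P^0$. Let
$\Delta'_O\subset\Delta_O$ be the subgroup of balanced pairs, and let
$\Gamma_0$ be its image in $\Gamma$. This image is independent of $O$. Indeed,
the normalized closure of $V^\nu$ in $Y_O\times Y_{O'}$ contains
$(O\cap O')^\nu$. By (B1), the line bundles on $Y_O$ and $Y_{O'}$ that represent
one point of $P^0$ have isomorphic pullbacks to it. Such an isomorphism
transports a pair without changing its lattices or its class in $\Gamma$.

We claim that $\Gamma/\Gamma_0$ is finitely generated. The cokernel of
$\Delta_O\to\Gamma$ embeds in the cokernel of $P^0\to\Pic(O^\nu)$. The latter is
finitely generated, because $P_{O^\nu}/P^0$ is finite and the cokernel of
$P_{O^\nu}\to\Pic(O^\nu)$ embeds in that of $P\to\Cl(O^\nu)$.

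It remains to consider $\Delta_O/\Delta'_O$. Let $R$ be the normalization of
the reduced closure of $V^\nu\times_VV^\nu$ in $Y_O\times Y_O$, with projections
$p_1,p_2$. A pair $(L,M)$ trivializes $p_1^*M\otimes p_2^*M^{-1}$ on the dense
open of $R$ lying over $V$. The divisor of this trivialization is additive in
the pair, and is supported on the finitely many prime divisors outside that
open. If the divisor is zero, the trivialization extends to $R$. The pair is
then balanced, since any two lifts of a point of $V(K)$ come from a
$K^\circ$-point of $R$. Thus $\Delta'_O$ contains the kernel of a homomorphism to
a finitely generated abelian group. This proves the claim.

\emph{Step 3: gluing.} Let $N=\operatorname{rank}(\Gamma/\Gamma_0)+2$ and take
$O_1,\ldots,O_N\in\FF$. Choose ample balanced pairs $\gamma_i$ on $Y_{O_i}$, and a
relation \eqref{eq:radon} among their classes in $\Gamma/\Gamma_0$. For $j=1,2$,
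let $Y_j$ be the normalized closure of $V^\nu$ in $\prod_{i\in S_j}Y_{O_i}$. The map
$Y_j\to T^\nu$ is an isomorphism over $U_j=\bigcap_{i\in S_j}O_i^\nu$, and
$\sum_{i\in S_j}\lambda_i\gamma_i$ is an ample balanced pair on $Y_j$.

The classes of these two pairs differ by an element of $\Gamma_0$. By Step~2,
that element is represented on $Y_2$ by a numerically trivial balanced pair.
Twist by it and pass to a power. We obtain very ample balanced pairs $(L,M_1)$
on $Y_1$ and $(L,M_2)$ on $Y_2$, with the same $L$, which agree on
$U_1\cap U_2$.

Regard $E_j=H^0(Y_j,M_j)$ as a space of sections of $\nu^*L$. The sections in
$E_1\oplus E_2$ define a morphism from $V^\nu$ to a projective space $\PP$. Let $Y$
be the normalized closure of its graph in $T^\nu\times\PP$, and let $M$ be the
pullback of $\OO_\PP(1)$. We check three properties.

First, $(L,M)$ is balanced, since each of its lattices is the sum of the
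corresponding lattices of $(L,M_1)$ and $(L,M_2)$.

Second, $M$ is ample. The two opens of $Y$ on which $E_1$ or $E_2$ generates $M$
cover $Y$, and each is a union of fibers of $Y\to\PP$. On the $j$th open, linear
projection from $\PP$ gives a morphism to $Y_j$ over $T^\nu$. Every fiber of
$Y\to\PP$ therefore maps to a single point of $T^\nu$. Since $Y$ is finite over
$T^\nu\times\PP$, it is finite over $\PP$.

Third, $Y\to T^\nu$ is an isomorphism over $U_1\cup U_2$. Indeed,
$U_1\setminus U_2$ has codimension at least two, so the sections in $E_2$ extend to
sections of $M_1$ on $U_1$. As $E_1$ generates $M_1$, the map to $\PP$ extends to
$U_1$. The same holds for $U_2$.

By Lemma~\ref{lem:weak}(2) and (1), the open \eqref{eq:union} is weakly
quasi-projective. It belongs to $\FF$, so Lemma~\ref{lem:opens} applies.
\end{proof}

\section{The algebraic construction}\label{sec:algebraic}

\subsection{From weak projectivity to projectivity}

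Put $V_0=V_{\mathrm{red}}$, and let $V_{i+1}$ be the reduced non-normal locus of
$V_i$. Let $s$ be least with $V_s$ normal. Given a model $Z$ and positive
integers $\nn=(n_s,\ldots,n_0)$, define a model $Z(\nn)$ by the following
$V$-admissible blowups.
\begin{enumerate}
\item[(a)] Blow up the reduced complement of $V$. Write $\EE$ for the resulting
invertible ideal and for its extensions to later stages.
\item[(b)] For $i=s,\ldots,1$ in turn, blow up $\II_i+\EE^{n_i}$, where $\II_i$ is
the ideal of the closure of $V_i$ in the current stage.
\item[(c)] Blow up the integral closure of the ideal $\EE^{n_0}$.
\end{enumerate}

\begin{proposition}\label{prop:descend}
If $Z$ is weakly quasi-projective, some $Z(\nn)$ is a quasi-projective scheme.
\end{proposition}

\begin{proof}
The construction commutes with restriction to opens containing $V$. So assume
that $Z$ is proper and that $(L,M)$ is an ample balanced pair on $Z^\nu$. It
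determines a lattice in $L_x^d$ for every $x\in V(K)$ and $d\geq1$. We will extend
a power of $L$ to a line bundle on $Z(\nn)$ with these lattices.

A \emph{chart} of a stage is an \'etale map from $\Spec A$ such that $\EE A=tA$
and the pullback of $M$ has a generator $e$ on $\Spec B$, where $B=A^\nu$. Charts
cover each stage, because normalization is finite. An \emph{arc} of an
$A$-algebra $C$ of finite type is a $k$-homomorphism $C\to K^\circ$ that does not
kill $t$. We use the valuative criterion: an element of $C[1/t]$ that has value
in $K^\circ$ on every arc is integral over $C$. Indeed, it has no pole on the
normalization of any component on which $t\neq0$. Since $(L,M)$ is balanced, the
value of $e$ on any lift to $B$ of an arc of $A$ generates the lattice.

A \emph{$V_i$-frame} on a chart is a generator of some $L^d$ on the inverse image
of $V_i$ whose value generates the lattice on every arc with generic point in
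$V_i$. Powers of frames are frames, so finitely many frames can be given the
same $d$.

\emph{Step 1: if the inverse image $D$ of $V_i$ in a chart is normal, the chart
has a $V_i$-frame.} Work on one component of $D$. Choose an integral closed
subscheme of $\Spec B[1/t]$ mapping onto it. Let $D'$ be the normalization of the
component in a finite normal field extension containing the function field of
that subscheme. Then $D'$ maps to $\Spec B[1/t]$, and $e$ generates $L$ on $D'$.
Its norm generates $L^d$ on the normal component, where $d$ is the degree of the
extension. The norm is a power of the product of the conjugates of $e$. Its value
on an arc is therefore a product of $d$ values of $e$ on lifts of that arc. So it
is a frame.

\emph{Step 2: let $i\geq1$. If a stage is covered by charts with $V_i$-frames,
then for large $n$ its blowup in $\II_i+\EE^n$ is covered by charts with
$V_{i-1}$-frames.} Finitely many charts suffice, so consider one. Lift its frame
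to a section $\sigma$ of $L^d$ on $\Spec A[1/t]$, and put $f=\sigma/e^d\in B[1/t]$.
Choose $g\in B[1/t]$ inverse to $f$ modulo $\II_i$. Both $f$ and $g$ have values in
$K^\circ$ on all arcs of $B/\II_iB$. Hence there are monic polynomials $F,G$ over $B$
such that, for all large $n$,
\[
 F(f),\quad G(g),\quad fg-1\ \in\ t^{1-n}\II_iB.
\]
Let $A'=A[\II_i/t^n]$, the part of the blowup where $\EE^n$ generates the center,
and let $B'=A'^\nu$. The three displayed elements lie in $tB'$. By normality
$f,g\in B'$, and $fg\equiv1\pmod t$. So the zero set of $f$ has closed image in
$\Spec A'$ disjoint from $\{t=0\}$. Away from this image, $\sigma$ gives a
$V_0$-frame, and hence a $V_{i-1}$-frame.

Every other point of the blowup lies in $V$ or in the open where $\II_i$ generates
the center. Near a point of $V$, any local generator of $L$ gives a frame. The
second open does not meet $V_i$, so $V_{i-1}$ is normal there and Step~1 applies.

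\emph{Step 3: extending the bundle.} After (a), Step~1 gives $V_s$-frames. By
Step~2 we can choose $n_s,\ldots,n_1$ so that the stage after (b) is covered by
finitely many charts with $V_0$-frames of a common degree $d$. Lift them to
generators $\sigma_\alpha$ of $L^d$ on the inverse images of $V$. The valuative
criterion shows that each $\sigma_\alpha/e^d$ is a unit on the normalized chart.

Let $\Spec C$ be the fiber product of two charts, and put
$u=\sigma_\alpha/\sigma_\beta\in C[1/t]$. By the same criterion, $u$ is integral over
$C$. For large $n_0$, the element $t^{n_0}u$ thus lies in $C$ and is integral over
the ideal $t^{n_0}C$. On the blowup of its integral closure, that ideal generates
the center. So after (c) all the $u$ and their inverses are regular. They are
transition functions of a line bundle $\Lambda$ on $Z(\nn)$ whose pullback to
$Z(\nn)^\nu$ is the pullback of $M^d$.

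Let $\mathcal A$ be relatively ample for $Z(\nn)\to Z$. For large $m$, the bundle
$\Lambda^m\otimes\mathcal A$ becomes ample on $Z(\nn)^\nu$. Ampleness descends along
finite surjections of proper algebraic spaces \cite[Tag~0GFB]{Stacks}, so
$Z(\nn)$ is a projective scheme.
\end{proof}

\subsection{The canonical ideal}

We recall how to compose two blowups. Let $T=\Bl_IX$ and let $\mathfrak a$ be an
ideal on $T$. Let $J_m\subset I^m$ consist of the sections whose pullbacks lie in
$\mathfrak aI^m\OO_T$. For large $m$, the direct image of $I^m\OO_T$ is $I^m$, and
$\mathfrak aI^m\OO_T$ is relatively generated by sections. Hence
\begin{equation}\label{eq:compose}
 J_m\OO_T=\mathfrak aI^m\OO_T,\qquad \Bl_{IJ_m}X=\Bl_{\mathfrak a}T.
\end{equation}
If $I$ and $\mathfrak a$ are unit on $V$, so is $J_m$. Using the least $m\geq1$ that
satisfies \eqref{eq:compose}, we can convert any tower of $V$-admissible blowups
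into one such blowup, without choices.

\begin{proposition}\label{prop:closed}
Over algebraically closed fields, there is a rule satisfying
Theorem~\textup{\ref{thm:marked}(1)--(3)}.
\end{proposition}

\begin{proof}
If $X$ is quasi-projective, take the unit ideal. Otherwise let $\KK$ be the set of
ideals that are unit on $V$ and have weakly quasi-projective blowup. It is nonempty
by Lemma~\ref{lem:weak}(3), applied to $V$ in a compactification of $X$.

We check \eqref{eq:F}. An ideal $I$ with a witness is unit on $V$, so $T=\Bl_IX$ is a
model. The generating locus of a witness $(J,m)$ contains $V$, and $J$ is invertible
on it. It is therefore open in $\Bl_{IJ}X$, a $V$-admissible blowup of $\Bl_JX$. So
every generating locus is weakly quasi-projective.

Conversely, let $O\subset T$ be weakly quasi-projective. Lemma~\ref{lem:weak}(3),
applied to a compactification of $T$, gives an ideal $\mathfrak a$, unit on $O$, with
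$\Bl_{\mathfrak a}T$ weakly quasi-projective. By \eqref{eq:compose}, $(IJ_m,m+1)$ is a
witness whose generating locus contains $O$. The maximal generating loci are thus
the maximal weakly quasi-projective opens of $T$, and
Proposition~\ref{prop:weak-finite} gives \eqref{eq:F}.

Let $\mathcal S$ be given by Theorem~\ref{thm:selection}. The blowup of each member is
itself a generating locus, so it is weakly quasi-projective. By
Lemma~\ref{lem:weak}(1), so is the blowup $Z$ of $\prod_{I\in\mathcal S}I$. Take the
lexicographically least $\nn$ for which $Z(\nn)$ is quasi-projective, and convert the
tower $Z(\nn)\to X$ into a single blowup.

An isomorphism of ground fields extends to the valued fields $K$. Semilinear
isomorphisms therefore transport balanced pairs and $\KK$, and hence every later
step.
\end{proof}

\section{Change of field and group schemes}\label{sec:fields}

We use three standard facts. First, quasi-projectivity of an algebraic space can be
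tested after any field extension, by specialization and norms.

Second, let $\Omega\supset k$ be algebraically closed. A coherent ideal on $X_\Omega$
has a least field of definition containing $k$, which is finitely generated over
$k$. If the ideal is invariant under $\Aut(\Omega/k)$, that field is purely
inseparable over $k$. On affine \'etale charts these are statements about linear
subspaces.

Third, in characteristic $p$, write $I^{[q]}$ for the ideal generated by the $q$th
powers of sections of $I$, where $q$ is a power of $p$. If $\Bl_IX$ is
quasi-projective, so is $\Bl_{I^{[q]}}X$. Indeed, the latter is closed in the base
change of $\Bl_IX$ by a power of the absolute Frobenius of $X$. It is thus affine
over $\Bl_IX$, and so is a scheme with an ample line bundle.

\subsection{Separable extensions}

\begin{proof}[Proof of Theorem~\ref{thm:marked}]
We first alter the rule of Proposition~\ref{prop:closed} so that it commutes with
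extensions of algebraically closed fields. Suppose that $k$ is algebraically closed
and has finite transcendence degree over its prime field. Choose an algebraically
closed extension $\Omega$ of countably infinite transcendence degree. By naturality,
the ideal assigned to $(X_\Omega,V_\Omega)$ is invariant under $\Aut(\Omega/k)$. It
descends to an ideal $R(X,V)$ on $X$.

Any two choices of $\Omega$ are isomorphic over $k$, and an isomorphism of ground
fields extends to them. So $R$ is well defined and satisfies (1)--(3). It commutes
with extensions $k\subset k_1$ of such fields, since one $\Omega$ serves for both.
Over a general algebraically closed field, $(X,V)$ descends to such a subfield, and
any two descents agree over a larger one. Base change thus defines $R$ over all
algebraically closed fields, compatibly with their extensions.

Now let $k$ be arbitrary. The ideal $R=R(X_{\bar k},V_{\bar k})$ is invariant under
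$\Aut(\bar k/k)$, so it is defined over a finite purely inseparable extension $k'$ of
$k$. In characteristic zero, let $J_{X,V}$ be its descent. In characteristic $p$, some
$R^{[q]}$ descends to $k$; take the least such $q$ and let $J_{X,V}$ be the descent.
Properties (1)--(3) persist.

Let $k_1/k$ be separable. If $R^{[q]}\otimes\bar k_1$ is defined over $k_1$, its field
of definition lies in $k_1\cap k'=k$. The least $q$ is therefore the same for $k$ and
$k_1$, which proves (4).
\end{proof}

\subsection{Proper spaces}

\begin{proof}[Proof of Theorem~\ref{thm:unmarked}]
Over an algebraically closed field we choose a natural mark. In characteristic zero,
let $V$ be the core of the normal locus of $X$. It is a dense quasi-projective open, by
\cite[Theorem~9]{Ben} applied to the schematic part of that locus. In characteristic
$p$, let $V\subset X$ be the open whose reduction is the core of the normal locus of
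$X_{\mathrm{red}}$. It is quasi-projective, because a power of Frobenius gives an affine
morphism $V\to V_{\mathrm{red}}$. Proposition~\ref{prop:closed} now gives a natural rule
for unmarked spaces. The preceding proof applies to this rule unchanged. It yields a rule
$R$ compatible with extensions of algebraically closed fields, and then the first
assertion.

Let $X$ be proper. We use the following observation. Two closed subspaces that are flat
over a reduced locally noetherian base and have the same geometric fibers are equal,
since each is the schematic closure of its generic fibers. In characteristic zero,
$G=\mathbf{Aut}_{X/k}$ is reduced by Cartier's theorem, and its geometric points preserve
$J_X$. So the universal automorphism of $G\times X$ preserves the extension of $J_X$, and
it lifts to $G\times\Bl_{J_X}X$. All field extensions are separable, so this case is
complete.

In characteristic $p$ we choose the exponent $q$ differently for proper spaces. Call an
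ideal $J$ on $X$ \emph{absolute} if, for every ring $A$ and all homomorphisms
$u,u'\colon k\to A$, every $A$-isomorphism $X\otimes_uA\cong X\otimes_{u'}A$ matches the two
extensions of $J$. This property passes to any extension field $k_1$. It also descends
from $k_1$, because $k_1\otimes_uA\otimes_{u'}k_1$ is faithfully flat over $A$. Taking
$A=\bar k\otimes_k\bar k$ shows that an absolute ideal on $X_{\bar k}$ descends to $X$.
Taking $u=u'$ shows that the action of $\mathbf{Aut}_{X/k}$ lifts to the blowup of an
absolute ideal. It suffices to prove that $R(X_{\bar k})^{[q]}$ is absolute for some $q$.
The least such $q$ is unchanged by any field extension, and we use it to define $J_X$.

Descend $X_{\bar k}$ and $R(X_{\bar k})$ to a space $X_0$ and an ideal $R_0$ over a finitely
generated field $k_0$. For every embedding of $k_0$ in an algebraically closed field
$\Omega$, we have $R_0\otimes\Omega=R(X_0\otimes\Omega)$. Let $\mathcal G$ be the space of
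isomorphisms between the two pullbacks of $X_0$ to the noetherian scheme
$\Spec(k_0\otimes_{\mathbb F_p}k_0)$. It is an algebraic space locally of finite type over
that scheme \cite[\S6]{Artin}. By naturality and the observation above, the universal
isomorphism matches the two extensions of $R_0$ modulo the nilradical of $\mathcal G$. If
every nilpotent local section of $\OO_{\mathcal G}$ has $q$th power zero, it therefore
matches the two extensions of $R_0^{[q]}$. That ideal is then absolute.

It remains to find one such $q$, although $\mathcal G$ need not be quasi-compact. For an
embedding $u\colon k_0\to\Omega$, let $\mathcal G_u$ be the fiber over $u$ of the source map
$\mathcal G\to\Spec k_0$. An affine \'etale neighborhood of the identity point of $\mathcal G$
is essentially of finite type over $k_0$. Its base change to $\bar k_0$ is noetherian, and
its reduction stays reduced under further field extension. So one $q$ works near the
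identity of $\mathcal G_u$ for every $u$. Let $r\in\mathcal G(\Omega)$ have source $u$ and target
$u'$. Composition with $r$ gives an isomorphism $\mathcal G_{u'}\cong\mathcal G_u$ carrying the
identity to $r$. The same $q$ thus works near $r$ in $\mathcal G_u$. Since
$\mathcal G_u\to\mathcal G$ is flat, it works in the \'etale local ring of $\mathcal G$ at $r$.
\end{proof}

\section{A double plane}

When no open is marked, a nonreduced scheme may have no invariant dense
quasi-projective open at all.

\begin{example}\label{ex:double}
Let $k$ be algebraically closed of characteristic zero. Let $X$ be the square-zero
extension of $\PP^2$ by its canonical bundle $\omega$ that is defined by the class
\[
 c_1(\OO(1))\in H^1(\PP^2,\Omega^1)=H^1(\PP^2,T_{\PP^2}\otimes\omega).
\]
This scheme is proper and not projective \cite[Exercise~III.5.9]{Har}. The group
$\operatorname{PGL}_3(k)$ fixes the extension class, so each of its elements lifts to an
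automorphism of $X$. Hence $\Aut_k(X)$ is transitive on closed points. An invariant ideal
that is unit on a nonempty open is therefore the unit ideal, and its blowup is not
projective. Theorem~\ref{thm:unmarked} thus fails for $X$. Theorem~\ref{thm:marked} still
applies once a dense quasi-projective open is marked.
\end{example}

\end{document}
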